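\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Critical Fourier decay]{Lacunary maximal operators at the critical rate of Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much Fourier decay a compactly supported measure on $\R^d$ needs to guarantee endpoint estimates for its lacunary maximal operator. For a regular majorant $\phi$, the bound $|\widehat\mu(\xi)|\lesssim\phi(1+|\xi|)$ forces weak type $(1,1)$ exactly when its right side is square integrable, and it forces $H^1\to L^{1,\infty}$ boundedness exactly when $\phi(s)=O(s^{-d/2})$. We also find the optimal Orlicz class for every $\phi$. In particular, weak type $(1,1)$ can fail under the decay $|\xi|^{-d/2}$, where the Hardy space estimate holds, and the sharp substitute there is $L\log\log L$. Earlier counterexamples reached the exponents strictly below $d/2$.

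The same mechanism yields a planar measure that has the covering numbers and the $L^p$ smoothing of the circle for all $1<p<2$, and whose lacunary maximal operator is not of weak type $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite positive Borel measure $\mu$ of compact support in $\R^d$, write $\mu_k$ for its image under $y\mapsto2^ky$, and consider the \emph{lacunary maximal operator}
$$
 M_\mu f(x):=\sup_{k\in\Z}|f*\mu_k(x)|.
$$
The model case is surface measure on the sphere, treated on $L^p$ by Calder\'on \cite{Calderon} and on $H^1$ by Christ \cite{Christ}. For general $\mu$, any power decay of $\widehat\mu(\xi):=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$ makes $M_\mu$ bounded on $L^p(\R^d)$ for all $p>1$; this is due to Duoandikoetxea and Rubio de Francia \cite{DR}.

Our \emph{goal} is to find the exact amount of decay that is needed at $p=1$. For $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$, we say that $M_\mu$ is of \emph{weak type $\Psi$} if
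\begin{equation}\label{eq:weak}
 |\{M_\mu f>\lambda\}|\leq C\int_{\R^d}\Psi\left(\frac{|f(x)|}{\lambda}\right)dx,
 \qquad f\in L^1(\R^d),\quad\lambda>0.
\end{equation}
The choice $\Psi(t)=t$ is weak type $(1,1)$. Alongside \eqref{eq:weak} we study the inequality
\begin{equation}\label{eq:hardy}
 |\{M_\mu f>\lambda\}|\leq C\lambda^{-1}\|f\|_{H^1(\R^d)}.
\end{equation}
The Hardy norm is the atomic one, so it is at most $1$ on every atom, that is, on every function of mean zero that lives on a cube $Q$ and is bounded by $|Q|^{-1}$.

The first result is a counterexample at the critical exponent.

\begin{thm}\label{thm:critical}
In each dimension $d\geq1$, some absolutely continuous probability measure $\mu$ of compact support satisfies
$$
 |\widehat\mu(\xi)|\leq C(1+|\xi|)^{-d/2},\qquad\xi\in\R^d,
$$
while the weak type $(1,1)$ inequality for $M_\mu$ fails, even on characteristic functions.
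\end{thm}

This is one case of a complete classification. Call a continuous function $\phi:[1,\infty)\to(0,\infty)$ a \emph{regular majorant} if, for some $0<\gamma\leq\Gamma$,
\begin{equation}\label{eq:regular}
 C^{-1}A^{-\Gamma}\phi(s)\leq\phi(As)\leq CA^{-\gamma}\phi(s),\qquad A,s\geq1.
\end{equation}
Let $\mathcal M_\phi$ be the class of compactly supported finite positive measures on $\R^d$ with
$$
 \|\mu\|_\phi:=\sup_\xi\frac{|\widehat\mu(\xi)|}{\phi(1+|\xi|)}<\infty,
$$
and put
$$
 W(t):=1+\int_1^{\max\{1,t\}}\phi(s^{1/d})^2\,ds,\qquad
 \Phi(t):=t\log(1+W(t)).
$$

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $\phi$ be a regular majorant.
\begin{enumerate}
\item[(a)] $M_\mu$ is of weak type $(1,1)$ for all $\mu\in\mathcal M_\phi$ if and only if $\int_1^\infty\phi(s)^2s^{d-1}\,ds<\infty$, that is, if and only if $W$ is bounded.
\item[(b)] The estimate \eqref{eq:hardy} holds for all $\mu\in\mathcal M_\phi$ if and only if $\sup_{s\geq1}s^{d/2}\phi(s)<\infty$.
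\item[(c)] $M_\mu$ is of weak type $\Phi$ for all $\mu\in\mathcal M_\phi$. If $W$ is unbounded and
$$
 \liminf_{t\to\infty}\Psi(t)/\Phi(t)=0,
$$
then for some $\mu\in\mathcal M_\phi$ the estimate \eqref{eq:weak} fails on characteristic functions.
\end{enumerate}
Each counterexample can be taken to be a probability measure that is absolutely continuous, or alternatively one whose support is Lebesgue null. If $\phi(s)=s^{-\alpha}$ with $\alpha\leq d/2$, this null set can be given Hausdorff dimension $2\alpha$.
\end{thm}

Weak type $(1,1)$ can also fail for a measure that is as thin as a curve and has the optimal smoothing of a curve. Let $\Delta_j$, $j\geq1$, be the usual smooth Littlewood--Paley projection to $|\xi|\simeq2^j$, and let $p':=p/(p-1)$.

\begin{thm}\label{thm:curve}
There is a compactly supported probability measure $\mu$ on $\R^2$ such that
\begin{enumerate}
\item[(i)] $\supp\mu$ is covered by $C\rho^{-1}$ discs of radius $\rho$, for every $0<\rho<1$;
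\item[(ii)] $\|\Delta_j(f*\mu)\|_{L^p}\leq C_p2^{-j/p'}\|f\|_{L^p}$ for all $j\geq1$ and all $1<p<2$;
\item[(iii)] $M_\mu$ is not of weak type $(1,1)$.
\end{enumerate}
\end{thm}

Whether power decay alone gives weak type $(1,1)$ was asked by Seeger and Wright \cite{SW}. That question and its analogue for \eqref{eq:hardy} are Wright's Problems 14 and 15 in \cite{GOPSS}. Zhou \cite{Zhou} disproved both with a measure of decay exponent $1/8$, and asked for the optimal range of exponents. Cen, Hong and Wu \cite{CHW} found singular examples with every exponent below $1/2$. Fu, Wang and Zhu \cite{FWZ} then obtained, for each $\kappa\in(0,d]$, examples of dimension $\kappa$ with every exponent below $\kappa/2$. In the positive direction, Oberlin \cite{Oberlin} proved that \eqref{eq:hardy} holds for every compactly supported finite positive measure with $|\widehat\mu(\xi)|\leq C|\xi|^{-d/2}$; see also the statement in \cite{Heo}. The examples in \cite{Zhou,CHW,FWZ} all violate \eqref{eq:hardy}, so none of them can have exponent $d/2$. Theorem~\ref{thm:critical} settles this remaining exponent and shows that Wright's two problems have different answers there. Theorem~\ref{thm:main}(b) shows that Oberlin's hypothesis tolerates no unbounded regular loss.

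Seeger and Wright \cite[Theorem~1.1]{SW} proved \eqref{eq:hardy} when, for some $0<\kappa<d$ and $p>1$, the support is covered by $O(\rho^{-\kappa})$ balls of radius $\rho$ and $\|\Delta_j(f*\mu)\|_{L^p}\leq C2^{-j\kappa/p'}\|f\|_{L^p}$. By Theorem~\ref{thm:curve}, their conclusion cannot be improved to weak type $(1,1)$. For the sphere itself, the results nearest to $L^1$ that we know of are the Orlicz estimates of Seeger, Tao and Wright \cite{STW} and of Cladek and Krause \cite{CK}.

\begin{rem}
For $\phi(s)=s^{-\alpha}$, the estimates valid throughout $\mathcal M_\phi$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & weak type $(1,1)$ & $H^1\to L^{1,\infty}$ & optimal Orlicz class\\ \hline
$\alpha>d/2$ & yes & yes & $L^1$\\
$\alpha=d/2$ & no & yes & $L\log\log L$\\
$\alpha<d/2$ & no & no & $L\log L$
\end{tabular}
\end{center}
The first row and the sufficiency of $L\log L$ are classical. The two negative entries in the last row are due to \cite{FWZ}, and a logarithmic lower bound for $\alpha=1/8$ appears in \cite[Proposition~3.1]{Zhou}. On the finer scale $\phi(s)=s^{-d/2}(\log es)^{-b}$, the estimate \eqref{eq:hardy} is guaranteed exactly for $b\geq0$, and weak type $(1,1)$ exactly for $b>1/2$.
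\end{rem}

The proofs have two \emph{key} ingredients. The first is a partition of unity on the torus whose members behave like characteristic functions of disjoint sets and yet have very small Fourier coefficients (Lemma~\ref{lem:partition}). It is a quantitative relative of the theorem of Ivashev-Musatov on singular measures on the circle, for which see K\"orner \cite{Korner}. We prove it by counting the active constraints at a vertex of a polytope, a device familiar from discrepancy theory \cite{BF}. The second ingredient is a new source of lower bounds (Lemma~\ref{lem:shift}). We assign one of the sets to each small cube, repeat it periodically there, and test on a grid of tiny cubes that respects the period at many consecutive dyadic scales. To assemble a single measure we take a weighted sum, as in \cite{Zhou}.

Section~\ref{sec:blocks} builds the partition and the densities, and bounds their Fourier coefficients. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, which contains Theorem~\ref{thm:critical} as the case $\phi(s)=s^{-d/2}$, $\Psi(t)=t$. Section~\ref{sec:curve} proves Theorem~\ref{thm:curve} by cutting a parabola into pieces and translating them.

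The symbols $\lesssim$, $\gtrsim$, $\simeq$ hide constants that may depend on $d$ and $\phi$; other dependence is stated or shown by a subscript. We abbreviate $e(t):=e^{2\pi it}$ and identify an absolutely continuous measure with its density. Functions and measures on $\T^d=\R^d/\Z^d$ are regarded as periodic on $\R^d$, and for them the supremum in $\|\cdot\|_\phi$ runs over $\Z^d$.

\section{Construction of the densities}\label{sec:blocks}

Fix a regular majorant $\phi$. Decreasing $\gamma$, we may assume that $\gamma<1/2$. By \eqref{eq:regular},
\begin{equation}\label{eq:W}
 W(R^d)\simeq\sum_{1\leq2^j\leq R}2^{jd}\phi(2^j)^2,\qquad
 W(At)\lesssim A^{1-2\gamma/d}\,W(t),\qquad A,R,t\geq1.
\end{equation}
The second bound follows from the first, since $2^{jd}\phi(2^j)^2\lesssim(2^j/R)^{d-2\gamma}W(R^d)$ for $2^j>R$.

\subsection{Choice of the partition}

Fix an even integer $r>d+\Gamma+4$, and let $\beta$ be the $r$-fold convolution of $\one_{[-1/2,1/2]^d}$. This B-spline is continuous, nonnegative and compactly supported, and
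$$
 \sum_{z\in\Z^d}\beta(x-z)=1,\qquad \beta\gtrsim1\ \text{on }[-2,2]^d,\qquad
 \widehat\beta(\xi)=\prod_{l=1}^d\left(\frac{\sin\pi\xi_l}{\pi\xi_l}\right)^r.
$$
Thus $|\widehat\beta(\xi)|\lesssim(1+|\xi|)^{-r}$. The identity $\widehat\beta(\xi)=\widehat\beta(\xi/2)\prod_l\cos^r(\pi\xi_l/2)$ shows that $\beta$ is a nonnegative linear combination of the functions $\beta(2\cdot-z)$, $z\in\Z^d$.

For a power of two $q$, let $G_q:=(\Z/q\Z)^d$. For $\tau:G_q\to\R$ set
$$
 S_q\tau(x):=\sum_{z\in\Z^d}\tau(z)\beta(qx-z),\qquad
 \widetilde\tau(m):=q^{-d}\sum_{z\in G_q}\tau(z)e(-m\cdot z/q).
$$
We call $S_q\tau$ a \emph{spline}. Since $\widehat\beta\gtrsim1$ on $[-1/2,1/2]^d$, there is a constant $C_0$ such that
\begin{equation}\label{eq:spline}
 \widehat{S_q\tau}(m)=\widehat\beta(m/q)\,\widetilde\tau(m),\qquad
 \sum_{m\in G_q}|\widetilde\tau(m)|^2\leq C_0\|S_q\tau\|_{L^2(\T^d)}^2.
\end{equation}
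In particular, $S_q$ is injective.

\begin{lem}\label{lem:partition}
Let $D\geq2$ and $j_0\leq j_1$ be integers, and let $\eta_{j_0},\ldots,\eta_{j_1}>0$. Suppose that
\begin{equation}\label{eq:budget}
 2^{j_0d}\geq8D^2,\qquad\sum_{j=j_0}^{j_1}2^{jd}\eta_j^2\geq4C_0D.
\end{equation}
Then there are a power of two $q\in[2^{j_0},2^{j_1}]$ and functions $\tau_1,\ldots,\tau_D:G_q\to[0,1]$, each of mean $1/D$ and with $\sum_i\tau_i=1$, for which $Z_i:=\{\tau_i=1\}$ and $u_i:=S_q\tau_i$ satisfy
\begin{gather}
 \#\Big(G_q\setminus\bigcup_iZ_i\Big)\leq\frac{q^d}{2D},\qquad\#Z_i\geq\frac{q^d}{2D},\label{eq:pure}\\
 |\widehat{u_i}(m)|\lesssim\sum_{j=j_0}^{j_1}\eta_j(1+2^{-j}|m|)^{-r},\qquad m\in\Z^d\setminus\{0\}.\label{eq:flat}
\end{gather}
\end{lem}

\begin{proof}
We construct vector-valued functions $u^{(j)}=(u_1^{(j)},\ldots,u_D^{(j)})$, beginning with the constant $u^{(j_0-1)}:=(1/D,\ldots,1/D)$. Norms and inner products are those of $L^2(\T^d;\R^D)$.

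Let $j_0\leq j\leq j_1$ and $q=2^j$. Assume that the components of $u^{(j-1)}$ have sum $1$, have integral $1/D$, and are images of nonnegative functions under $S_{q/2}$. By the refinement property of $\beta$, we have $u_i^{(j-1)}=S_q\tau_i'$ with $\tau_i'\geq0$. By \eqref{eq:spline}, $\tau_i'$ has mean $1/D$ and $\sum_i\tau_i'=1$. Consider all $\tau=(\tau_i(z))\in\R^{Dq^d}$ such that
\begin{enumerate}
\item $\tau_i(z)\geq0$ for all $i$ and $z$;
\item $\sum_i\tau_i(z)=1$ for all $z$, and each $\tau_i$ has mean $1/D$;
\item $\langle S_q\tau-u^{(j-1)},u^{(j-1)}\rangle=0$;
\item the real and imaginary parts of $\widetilde{\tau_i}(m)-\widetilde{\tau_i'}(m)$ lie in $[-\eta_j,\eta_j]$ for all $i$ and all $m\in G_q$.
\end{enumerate}
These conditions define a compact polytope containing $\tau'$. Choose a vertex $\tau$ and put $u^{(j)}:=S_q\tau$. The inductive assumption is preserved.

Let $T_j$ be the number of inequalities in (4) that are equalities at this vertex. By \eqref{eq:spline}, $T_j\eta_j^2\leq C_0\|u^{(j)}-u^{(j-1)}\|^2$. Using (3), we obtain
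$$
 \sum_{j=j_0}^{j_1}T_j\eta_j^2\leq C_0\sum_{j=j_0}^{j_1}\big(\|u^{(j)}\|^2-\|u^{(j-1)}\|^2\big)\leq C_0.
$$
By \eqref{eq:budget}, some $j$ has $T_j\leq2^{jd}/(4D)$. We take $q$ and $\tau$ from this stage.

At a vertex, at least $Dq^d$ of the defining conditions hold with equality. Conditions (2)--(4) account for $q^d+D+1+T_j$ of them, so at most this many coordinates $\tau_i(z)$ are nonzero. Every $z$ carries at least one nonzero coordinate, and every $z\notin\bigcup_iZ_i$ carries at least two. Hence the number of the latter is at most $D+1+T_j\leq q^d/(2D)$. Since $\sum_z\tau_i(z)=q^d/D$, both parts of \eqref{eq:pure} follow. Finally, \eqref{eq:flat} follows by summing the increments and using (4) and \eqref{eq:spline}.
\end{proof}

Splitting the sum in \eqref{eq:flat} at $2^j=|m|$ and applying \eqref{eq:regular} to each half gives
\begin{equation}\label{eq:flat-phi}
 \|u_i-1/D\|_\phi\lesssim\varepsilon\qquad\text{when }\eta_j=\varepsilon\phi(2^j).
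\end{equation}

\subsection{The Fourier decay estimates}

By \eqref{eq:regular}, $\phi(1+|\xi-\zeta|)\lesssim(1+|\zeta|)^\Gamma\phi(1+|\xi|)$. Put $\|F\|_*:=\sum_m(1+|m|)^\Gamma|\widehat F(m)|$ for periodic $F$. For a periodic measure $h$, a function $g\in C_c^\infty(\R^d)$ and a positive integer $N$, it follows that
\begin{equation}\label{eq:products}
 \|Fh\|_\phi\lesssim\|F\|_*\|h\|_\phi,\qquad
 \|gh\|_\phi\lesssim_g\|h\|_\phi,\qquad
 \|F(N\cdot)\|_\phi\lesssim N^\Gamma\|F\|_\phi.
\end{equation}
The norm $\|\cdot\|_*$ is submultiplicative, and it is finite on splines and their integer dilates.

From now on,
$$
 n=2^L,\qquad D=n^d,\qquad I_i:=n^{-1}(i+[0,1)^d)\quad(i\in\Z^d).
$$
We label the $D$ functions of Lemma~\ref{lem:partition} by $i\in G_n$, and read such labels modulo $n$. The splines $F_i:=DS_n\one_{\{i\}}$ are nonnegative, have integral $1$, and satisfy
\begin{equation}\label{eq:F}
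 \sum_{i\in G_n}F_i=D,\qquad F_i\gtrsim D\ \text{on }I_i,\qquad
 |\widehat{F_i}(m)|\lesssim(1+|m|/n)^{-r}.
\end{equation}
We combine the $F_i$ with the $u_i$ in two ways.

\smallskip
\noindent$\bullet$ Suppose that $W$ is unbounded, and let $t$ be large. Let $n$ be the largest power of two with $n^{6d+6\Gamma+1}\leq W(t)$. Then $L\simeq\log W(t)$, and $n^d\leq t$ because $W(t)\lesssim t$. Put $\varepsilon:=n^{-2d-3\Gamma}$ and $2^{j_0}:=8n^2$, and let $j_1$ be the largest integer with $2^{j_1}\leq t^{1/d}/n$. By \eqref{eq:W},
$$
 \sum_{j_0\leq j\leq j_1}2^{jd}\phi(2^j)^2\geq cn^{-d}W(t)-Cn^{2d}\gtrsim\varepsilon^{-2}nD.
$$
For large $t$, Lemma~\ref{lem:partition} therefore applies with $\eta_j=\varepsilon\phi(2^j)$, and it gives $q\leq t^{1/d}/n$. Define
\begin{equation}\label{eq:P1}
 P_t(x):=\sum_{i\in G_n}F_i(x)\,u_i(n^2x).
\end{equation}

\smallskip
\noindent$\bullet$ Suppose that $s^{d/2}\phi(s)$ is unbounded, and let $L\geq1$. For a power of two $q\geq8n^2$, apply Lemma~\ref{lem:partition} with $2^{j_0}=2^{j_1}=q$ and $\eta_{j_0}=(4C_0D)^{1/2}q^{-d/2}$. Define
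\begin{equation}\label{eq:P2}
 P_L'(x):=\sum_{i\in G_n}F_i(qx)\,u_i(x).
\end{equation}

\begin{lem}\label{lem:decay}
We have $\|P_t\|_\phi\lesssim1$ uniformly in $t$. For a suitable choice of $q=q(L)$, which we fix from now on, $\|P_L'\|_\phi\lesssim1$ uniformly in $L$.
\end{lem}

\begin{proof}
By \eqref{eq:F}, subtracting $1$ from either density amounts to replacing $u_i$ by $u_i-1/D$. Also $\|F_i\|_*\lesssim n^{d+\Gamma}$. Hence \eqref{eq:flat-phi} and \eqref{eq:products} give
$$
 \|P_t-1\|_\phi\lesssim D\cdot n^{d+\Gamma}\cdot n^{2\Gamma}\varepsilon=1.
$$
For the second density, \eqref{eq:flat} and \eqref{eq:F} give
$$
 |\widehat{P_L'-1}(m)|\lesssim_Lq^{-d/2}\sum_{m'\in\Z^d}(1+|m'|)^{-r}(1+|m/q-m'|)^{-r}
 \lesssim q^{-d/2}(1+|m|/q)^{-r}.
$$
Since $\phi(1+|m|)\gtrsim\phi(q)(1+|m|/q)^{-\Gamma}$, we get $\|P_L'-1\|_\phi\lesssim_L(q^{d/2}\phi(q))^{-1}$. By \eqref{eq:regular}, $q^{d/2}\phi(q)$ is unbounded along the powers of two, so some $q$ makes $\|P_L'-1\|_\phi\leq1$.
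\end{proof}

\subsection{A singular factor}

The next lemma is needed only for the singular examples. For a measure $\sigma$ on $\T^d$ and a positive integer $R$, let $\sigma^R$ be the average of its translates by $R^{-1}\Z^d/\Z^d$.

\begin{lem}\label{lem:singular}
If $W$ is unbounded, there is a probability measure $\sigma$ on $\T^d$ with null support and $\|\sigma\|_\phi<\infty$. If $\phi(s)=s^{-\alpha}$, the support can be taken of Hausdorff dimension at most $2\alpha$. For each density $P$ in Lemma~\ref{lem:decay}, we have $\|P\sigma^R\|_\phi\lesssim1$ for all $R\geq R(P)$, with a constant independent of $P$.
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:partition} with $D$ large, $\eta_j=D^{-2}\phi(2^j)$ and $j_1$ large, and let $h:=Du_1\geq0$. Then $\|h-1\|_\phi\lesssim1/D$. Also $|\supp h|\lesssim1/D$, since $\tau_1$ is nonzero at no more than $2q^d/D$ points.

When $\phi(s)=s^{-\alpha}$ with $\alpha<d/2$, we use the standard random choice instead. Pick $N=\lceil q^{2\alpha}\log^2q\rceil$ independent uniform points $z_l\in G_q$, and put $\tau:=q^dN^{-1}\sum_l\one_{\{z_l\}}$. By Hoeffding's inequality and a union bound, some outcome has $|\widetilde\tau(m)|\lesssim(N^{-1}\log q)^{1/2}$ for all $m\notin q\Z^d$. As $\widehat\beta$ vanishes on $\Z^d\setminus\{0\}$, the spline $h:=S_q\tau$ has $\|h-1\|_\phi\lesssim(\log q)^{-1/2}$. Its support is covered by $N$ cubes of side $r/q$.

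In either case, \eqref{eq:products} lets us choose such splines $h_1,h_2,\ldots$, with $D\to\infty$ or $q\to\infty$ respectively, so that
$$
 \|h_1\cdots h_{l-1}(h_l-1)\|_\phi\leq4^{-l}/\phi(1),\qquad l\geq1.
$$
The products $h_1\cdots h_l$ have mass in $[2/3,4/3]$ and converge weakly to a measure of finite $\phi$-norm supported in $\bigcap_l\supp h_l$. Its normalization $\sigma$ has the required support.

For the last assertion, write
$$
 \widehat{P\sigma^R}(m)=\widehat P(m)+\sum_{m'\in R\Z^d\setminus\{0\}}\widehat\sigma(m')\widehat P(m-m').
$$
At most one $m'$ has $|m-m'|<R/2$. For it, $|m'|\simeq|m|$ and $|\widehat P(m-m')|\leq\widehat P(0)\lesssim1$. The other $m'$ contribute at most $C\phi(1+|m|)\sum_{|z|\geq R/2}(1+|z|)^\Gamma|\widehat P(z)|$, and the last sum tends to zero as $R\to\infty$ because $\|P\|_*<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

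\subsection{The lower bounds}\label{sec:lower}

Let $U$ be a closed cube of side less than $1$ contained in $\{1<|x|<2\}$. In this subsection constants may depend on $U$, and $L$ is large in terms of $U$. Put $\mathcal I:=\{i\in\Z^d:I_i\subseteq U\}$. The elements of $\mathcal I$ are distinct modulo $n$, and $\#\mathcal I\gtrsim D$.

\begin{lem}\label{lem:shift}
Let $c_0>0$ and $0<\delta\leq1$. Let $A_i$, $i\in\mathcal I$, be pairwise disjoint $\Z^d$-periodic measurable sets with $|A_i\cap[0,1]^d|\geq c_0/D$. Suppose that $K\geq0$ is integrable and that, for each $i\in\mathcal I$,
\begin{equation}\label{eq:pattern}
 K(y)\geq c_0D\quad\text{for almost every }y\in I_i\text{ with }n^2y\in A_i+[-\delta,\delta]^d.
\end{equation}
Let $X:=n^{-1}\Z^d\cap[0,1)^d$ and $E:=X+[0,\rho]^d$, where $0<\rho\leq\delta n^{-2}$. Then $|E|=D\rho^d$ and
$$
 |\{M_K\one_E>c|E|\}|\geq cL,\qquad c=c(U,c_0)>0.
$$
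\end{lem}

\begin{proof}
For integers $L/2\leq k\leq L-2$ and $i\in\mathcal I$, set
$$
 Y_{k,i}:=\{x\in n^{-1}i+[2^{-k-1},2^{-k})^d:n^2x\in A_i\},\qquad
 E_k:=2^k\bigcup_{i\in\mathcal I}Y_{k,i}.
$$
Since $2^{-k-1}$ is a multiple of $n^{-2}$, we have $|Y_{k,i}|\geq c_02^{-(k+1)d}/D$. For fixed $k$ these sets are disjoint, because the $A_i$ are. Hence $|E_k|\gtrsim c_0$. Moreover, $Y_{k,i}$ lies within $O(2^{-L/2})$ of $U$, so $E_k\subseteq\{2^k<|x|<2^{k+1}\}$, and the $E_k$ are disjoint.

Fix $x\in Y_{k,i}$. We have
$$
 \one_E*K_k(2^kx)=2^{-kd}\int_{[0,\rho]^d}\sum_{z\in X}K(x-2^{-k}w-2^{-k}z)\,dw.
$$
As $n^22^{-k}X\subseteq\Z^d$ and $n^2\rho\leq\delta$, every point $y=x-2^{-k}w-2^{-k}z$ satisfies $n^2y\in A_i+[-\delta,\delta]^d$. For fixed $w$, these points form a grid of mesh $2^{-k}/n$ that fills the cube $x-2^{-k}w-[0,2^{-k})^d$. This cube contains $I_i$, because $2^{-k-1}-\rho\geq1/n$. Thus $2^{kd}$ of the points lie in $I_i$, and \eqref{eq:pattern} gives
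$$
 \one_E*K_k\geq c_0D\rho^d=c_0|E|\qquad\text{on }E_k.
$$
Summing the measures of the $E_k$ proves the lemma.
\end{proof}

Now let $g\in C_c^\infty(\R^d)$ satisfy $0\leq g\leq1$ and $g=1$ on $U$. Part (b) below uses the same geometry as \cite{Zhou,CHW,FWZ}, namely narrow and evenly spread bumps. What is new in that part is the Fourier bound of Lemma~\ref{lem:decay}, which has no logarithmic loss in $q$.

\begin{prop}\label{prop:lower}
There is $c=c(U)>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $K=gP_t$ and $t$ is large, then some finite union of cubes $E$ satisfies
$$
 |E|=1/t,\qquad|\{M_K\one_E>c/t\}|\geq c\log W(t).
$$
\item[(b)] If $K=gP_L'$ and $L$ is large, then there are an atom $a$ and disjoint sets $E_k$, $L/2\leq k\leq L-2$, with $|E_k|\geq c$ and $a*K_k>c$ on $E_k$. Moreover, $a*\nu_k=0$ on $E_k$ for every finite measure $\nu$ that vanishes on the $2^{-L}$-neighborhood of $U$.
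\end{enumerate}
\end{prop}

\begin{proof}
We regard each $Z_i$ as a periodic subset of $\Z^d$.

\smallskip
\noindent\textbf{Step 1: Proof of (a).}
Take $A_i:=q^{-1}(Z_i+[0,1)^d)$ and $\delta:=1/q$. These sets are disjoint, and by \eqref{eq:pure} they have density at least $1/(2D)$. Since $\beta\gtrsim1$ on $[-2,2]^d$, we have $u_i\gtrsim1$ on $A_i+[-\delta,\delta]^d$. Hence \eqref{eq:F} and \eqref{eq:P1} give \eqref{eq:pattern}. The value $\rho:=t^{-1/d}/n$ is allowed in Lemma~\ref{lem:shift} because $q\leq t^{1/d}/n$. It gives $|E|=1/t$, and (a) follows from $L\simeq\log W(t)$.

\smallskip
\noindent\textbf{Step 2: Local masses of $K=gP_L'$.}
Let $Q$ be a cube of side $1/q$. Only $O(1)$ of the functions $\beta(q\cdot-z)$ are nonzero somewhere on $Q$, and $\sum_i\tau_i(z)=1$. Thus \eqref{eq:P2} gives
\begin{equation}\label{eq:mass-upper}
 \int_QK\leq q^{-d}\sum_i\sup_Qu_i\leq C_1q^{-d}.
\end{equation}
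Let $\mathcal Z$ be the set of $z\in\bigcup_iZ_i$ with $q^{-1}(z+[0,1]^d)\subseteq U$. By \eqref{eq:pure}, $\#\mathcal Z\gtrsim q^d$ for large $L$. For $z\in\mathcal Z$, let $i(z)\in\{0,\ldots,n-1\}^d$ be the label with $z\in Z_{i(z)}$. On $Q_z:=q^{-1}(z+I_{i(z)})$ we have $K\gtrsim D$, so
\begin{equation}\label{eq:mass-lower}
 \int_{Q_z}K\geq c_1q^{-d}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Proof of (b).}
Choose a constant $\Lambda>1$ with $\Lambda^d\geq2C_1/c_1$, and define the atom
$$
 a(x):=\Lambda^{-d}q^d\big(\one_{[0,1]^d}(qx)-\Lambda^{-d}\one_{[0,\Lambda]^d}(qx)\big).
$$
With $\delta_k:=2^{-k}/q$,
\begin{equation}\label{eq:atom}
 a*K_k(2^kx)=\Lambda^{-d}q^d\left(\int_{x-[0,\delta_k]^d}K-\Lambda^{-d}\int_{x-[0,\Lambda\delta_k]^d}K\right).
\end{equation}
Put
$$
 Y_{k,z}:=q^{-1}\big(z+n^{-1}i(z)+[2^{-k-1},2^{-k})^d\big),\qquad E_k:=2^k\bigcup_{z\in\mathcal Z}Y_{k,z}.
$$
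Since $Y_{k,z}\subseteq q^{-1}(z+[0,2)^d)$, these cubes have bounded overlap and lie within $O(1/q)$ of $U$. Hence $|E_k|\gtrsim1$ and $E_k\subseteq\{2^k<|x|<2^{k+1}\}$.

If $x\in Y_{k,z}$, the first cube in \eqref{eq:atom} contains $Q_z$. The second has side at most $1/q$ when $L$ is large. By \eqref{eq:mass-upper} and \eqref{eq:mass-lower}, $a*K_k(2^kx)\geq\Lambda^{-d}c_1/2$. Both cubes lie within $O(1/q)=O(4^{-L})$ of $U$, which proves the assertion about $\nu$.
\end{proof}

\subsection{The counterexamples}

Choose pairs $(U_l,g_l)$, $l\geq1$, as in Section~\ref{sec:lower}, so that the supports of the $g_l$ are disjoint and shrink to a point lying in none of them. Let $c_l:=c(U_l)$. We shall take
$$
 \mu:=\sum_{l\geq1}w_l\nu^{(l)},\qquad\nu^{(l)}=g_lP^{(l)}\quad\text{or}\quad\nu^{(l)}=g_lP^{(l)}\sigma^{R_l},
$$
where $P^{(l)}$ is one of the densities in Lemma~\ref{lem:decay} and $R_l\geq R(P^{(l)})$. By \eqref{eq:products} and Lemmas~\ref{lem:decay} and~\ref{lem:singular}, the weights $w_l>0$ can be fixed \emph{before} the $P^{(l)}$ so that $w_l\|\nu^{(l)}\|_\phi\leq2^{-l}/\phi(1)$. Then $\mu\in\mathcal M_\phi$ has mass at most $1$, so normalizing it at the end only increases $M_\mu$.

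The first form of $\nu^{(l)}$ makes $\mu$ absolutely continuous. With the second, $\supp\mu$ lies in the union of a point and countably many translates of $\supp\sigma$, and is therefore null. If $\phi(s)=s^{-\alpha}$, its dimension is at most $2\alpha$. It is also at least $2\alpha$, since the decay of $\widehat\mu$ makes all Riesz energies of order less than $2\alpha$ finite.

As $R\to\infty$, the measures $g_lP^{(l)}\sigma^R$ converge weakly to $g_lP^{(l)}\,dx$. The test functions in Proposition~\ref{prop:lower} are bounded and continuous almost everywhere, so the corresponding convolutions converge at every point. By Fatou's lemma, for large $R_l$ the strict pointwise inequalities in that proposition persist on sets of at least half the stated measure. We can therefore treat both forms together.

\smallskip
\noindent\textit{\underline{Failure of \eqref{eq:weak}}}.
Suppose that $W$ is unbounded and $\liminf\Psi/\Phi=0$. For a large number $T$, put $t:=w_lc_lT$ and $P^{(l)}:=P_t$, and take $E$ from Proposition~\ref{prop:lower}(a). Since $\mu\geq w_l\nu^{(l)}$, at the level $\lambda:=1/T=w_lc_l/t$ we have
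$$
 |\{M_\mu\one_E>\lambda\}|\geq\frac{c_l}2\log W(t)\geq c_l'\,\frac{\Phi(T)}t,\qquad
 \int\Psi(\one_E/\lambda)=\frac{\Psi(T)}t.
$$
By \eqref{eq:W}, $c_l'>0$ does not depend on $T$. Choose $T=T_l$ with $c_l'\Phi(T)>l\,\Psi(T)$. Doing this for every $l$ rules out \eqref{eq:weak}. This proves the second half of (c), and with $\Psi(t)=t$ it proves the necessity in (a).

\smallskip
\noindent\textit{\underline{Failure of \eqref{eq:hardy}}}.
Suppose that $s^{d/2}\phi(s)$ is unbounded. Then so is $W$, by \eqref{eq:W}, and Lemma~\ref{lem:singular} is available. Take $P^{(l)}:=P'_{L_l}$, with $L_l$ so large that $w_lc_l^2L_l\geq l$ and the $2^{-L_l}$-neighborhood of $U_l$ misses the supports of all other $g_{l'}$. For the atom $a$ in Proposition~\ref{prop:lower}(b), only the $l$th summand of $\mu$ contributes to $a*\mu_k$ on $E_k$. Consequently,
$$
 \|M_\mu a\|_{L^{1,\infty}}\gtrsim w_lc_l^2L_l\geq l.
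$$
This proves the necessity in (b).

\subsection{The upper bounds}

The sufficiency in (b) is Oberlin's theorem, quoted in the introduction. The sufficiency in (a) follows from the first half of (c), because $\Phi(t)\simeq t$ when $W$ is bounded. It remains to prove weak type $\Phi$. We estimate the bad part of a Calder\'on--Zygmund decomposition in $L^2$ after a truncation that depends on the scale, in the manner of \cite{Christ,CR,STW}. Constants may now depend on $\mu\in\mathcal M_\phi$.

We may take $f\geq0$ and $\lambda=1$. Choose disjoint dyadic cubes $Q$ with $|Q|<\int_Qf\leq2^d|Q|$ and $f\leq1$ almost everywhere off their union. Let $\mathcal Q_j$ consist of those of side $2^j$. Write $f=f_0+\sum_Qb_Q$, where $b_Q:=(f-f_Q)\one_Q$ and $f_Q$ is the average over $Q$. Then $\|M_\mu f_0\|_2^2\lesssim\|f_0\|_2^2\lesssim\|f\|_1$ by \cite{DR}. For integers $s\geq1$ put
$$
 f^s:=f\one_{\{W(f)\leq2^{\gamma s}\}},\qquad b_Q^s:=(f^s-(f^s)_Q)\one_Q,\qquad
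 b_{k,s}:=\sum_{Q\in\mathcal Q_{k-s}}b_Q^s.
$$
If $Q\in\mathcal Q_j$ and $k\leq j$, then $b_Q*\mu_k$ is supported in a fixed dilate of $Q$. So, outside a set of measure $O(\|f\|_1)$, we have $M_\mu f\leq M_\mu f_0+B_1+B_2$, where
$$
 B_1:=\sum_{s\geq1}\sum_k\sum_{Q\in\mathcal Q_{k-s}}|b_Q-b_Q^s|*\mu_k,\qquad
 B_2:=\sum_{s\geq1}\Big(\sum_k|b_{k,s}*\mu_k|^2\Big)^{1/2}.
$$

\noindent\textit{\underline{Estimate of $B_1$}}.
Each cube occurs once for each $s$, so
$$
 \|B_1\|_1\lesssim\sum_{s\geq1}\int_{\{W(f)>2^{\gamma s}\}}f\lesssim\int\Phi(f).
$$

\noindent\textit{\underline{Estimate of $B_2$}}.
We claim that
\begin{equation}\label{eq:L2}
 \|b_{k,s}*\mu_k\|_2^2\lesssim2^{-\gamma s}\sum_{Q\in\mathcal Q_{k-s}}|Q|.
\end{equation}
By dilation we may assume $k=s$. Then $b:=b_{s,s}$ is a sum of $N$ functions on distinct unit cubes, each of mean zero and of $L^1$ norm $O(1)$. Let $T:=\sup\{t:W(t)\leq2^{\gamma s}\}\in[1,\infty]$, so that $\|b\|_2^2\lesssim TN$. With the convention $W(\infty):=\sup W$, we have $W(T)\leq2^{\gamma s}$.

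Take $\psi\in C_c^\infty$ with $|\widehat\psi|\geq1$ on the unit ball, and let $\psi_R:=R^d\psi(R\,\cdot)$. Then $\|\psi_R*b\|_1\lesssim N\min\{1,R\}$ and $\|\psi_R*b\|_\infty\lesssim\max\{1,R^d\}$. By Plancherel's theorem,
$$
 \int_{|\xi|\leq R}|\widehat b(\xi)|^2\,d\xi\lesssim
 \begin{cases}NR,&R\leq1,\\N\min\{R^d,T\},&R\geq1.\end{cases}
$$
Summing over dyadic annuli, we find
$$
 N^{-1}\|b*\mu_s\|_2^2\lesssim\sum_{j<0}2^j2^{-2\gamma(s+j)}+\sum_{j\geq0}\min\{2^{jd},T\}\,\phi(2^{s+j})^2.
$$
The first sum is $O(2^{-2\gamma s})$, as $\gamma<1/2$. In the second, the terms with $2^{jd}>T$ decay geometrically by \eqref{eq:regular}. By \eqref{eq:W}, that sum is therefore
$$
 \lesssim2^{-sd}\,W(2^{sd}T)\lesssim2^{-2\gamma s}\,W(T)\leq2^{-\gamma s}.
$$
This proves \eqref{eq:L2}, and hence $\|B_2\|_2^2\lesssim\|f\|_1$.

Since $\|f\|_1\lesssim\int\Phi(f)$, Chebyshev's inequality gives $|\{M_\mu f>1\}|\lesssim\int\Phi(f)$. Theorems~\ref{thm:main} and~\ref{thm:critical} follow. \qed

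\section{Proof of Theorem~\ref{thm:curve}}\label{sec:curve}

Let $\Pi(y):=(y,y^2)$. For a bounded Borel map $v:[1,2]\to\R^2$, let $\mu^v$ be the image of Lebesgue measure on $[1,2]$ under $\Pi+v$. We shall choose $v$ so that the projection of $\mu^v$ to the first axis contains the patterns of Lemma~\ref{lem:shift} for arbitrarily large $L$.

\subsection{The smoothing estimate for one move}

Fix $1<p<2$ and put $\theta:=2/p'\in(0,1)$. For a finite complex measure $\nu$ on $\R^2$, let $\mathcal N_j(\nu)$ be $2^{j/p'}$ times the norm of $f\mapsto\Delta_j(f*\nu)$ on $L^p$. Interpolation between $L^1$ and $L^2$ gives
\begin{equation}\label{eq:interp}
 \mathcal N_j(\nu)\lesssim\|\nu\|^{1-\theta}\Big(\sup_{|\xi|\simeq2^j}|\xi|^{1/2}|\widehat\nu(\xi)|\Big)^\theta,
\end{equation}
where $\|\nu\|$ is the total variation. For an interval $J\subseteq[1,2]$, van der Corput's lemma gives
\begin{equation}\label{eq:vdc}
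 \left|\int_Je(-\xi\cdot\Pi(y))\,dy\right|\lesssim\min\Big\{|\xi|^{-1/2},\ \big(\inf_J|\xi\cdot\Pi'|\big)^{-1}\Big\}.
\end{equation}
We also use the following observation.
\begin{itemize}
\item[$(*)$] Given $\xi\neq0$ and disjoint subintervals of $[1,2]$ of length at least $\ell$, we have $|\xi\cdot\Pi'|\geq\ell|\xi|/20$ on all but at most two of them.
\end{itemize}
Indeed, the set where this inequality fails is empty if $|\xi_2|\leq|\xi|/10$, and otherwise it is an interval of length at most $\ell/2$.

Suppose that $v$ is a step function with $S$ steps, each of length at least $\ell$. By \eqref{eq:vdc} and $(*)$, $|\widehat{\mu^v}(\xi)|\lesssim|\xi|^{-1/2}+S(\ell|\xi|)^{-1}$. Hence there is $j(v)$, independent of $p$, such that
\begin{equation}\label{eq:eventual}
 \mathcal N_j(\mu^v)\lesssim1,\qquad j\geq j(v),
\end{equation}
with a constant independent of $v$.

Let $n=2^L\geq4$, and divide an interval $I_i=[i/n,(i+1)/n)\subseteq[1,2]$ into the $n$ \emph{cells} $y_z+[0,n^{-2})$, $1\leq z\leq n$. Put
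$$
 \omega_z:=(1,2y_z-2),\qquad\zeta_z:=(2-2y_z,1),\qquad\varepsilon:=2^{-n},\qquad\chi:=\one_{[0,1/2)+\Z}.
$$
Then $1\leq|\omega_z|=|\zeta_z|<3$ and
\begin{equation}\label{eq:orth}
 \omega_z\cdot\zeta_z=0,\qquad(1+u)^2=\zeta_z\cdot\Pi(y_z+u)+(1-y_z)^2.
\end{equation}
Let $v$ be a step function, and let $J\subseteq[0,n^{-2})$ be an interval such that $v$ is constant on each $y_z+J$. The \emph{move on $J$ with frequency $N$} replaces $v$ by the step function $v'$ given by
$$
 v'(y_z+u):=v(y_z+u)+\frac\varepsilon N\,\chi\big(N(1+u)^2\big)\,\omega_z,\qquad u\in J,\quad1\leq z\leq n,
$$
and by $v'=v$ elsewhere.

\begin{lem}\label{lem:move}
If $N\geq n^6$, then $\sup_{j\geq1}\mathcal N_j(\mu^{v'}-\mu^v)\leq C_p$, where $C_p$ depends only on $p$.
\end{lem}

\begin{proof}
For $h\in L^1(\T)$, let $\nu_z[h]$ be the image of $h(N(1+u)^2)\one_J(u)\,du$ under $u\mapsto(\Pi+v)(y_z+u)$, and put
$$
 \nu[h]:=\sum_{z=1}^n(\delta_{\varepsilon\omega_z/N}-\delta_0)*\nu_z[h].
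$$
Then $\mu^{v'}-\mu^v=\nu[\chi]$, and $\|\nu[h]\|\lesssim n(|J|+N^{-1})\|h\|_{L^1(\T)}\lesssim\|h\|_{L^1(\T)}$.

Since $\chi$ has bounded variation, its smooth Littlewood--Paley decomposition $\chi=\sum_{l\geq0}\chi_l$ consists of trigonometric polynomials of degree at most $2^l$ with $\|\chi_l\|_{L^1(\T)}\lesssim2^{-l}$. Thus
\begin{equation}\label{eq:move1}
 \|\nu[\chi_l]\|\lesssim2^{-l}.
\end{equation}
Write $\xi_{z,m}:=\xi-mN\zeta_z$. By \eqref{eq:orth}, $\xi\cdot\omega_z=\xi_{z,m}\cdot\omega_z$, and expanding $\chi_l$ gives
\begin{equation}\label{eq:expand}
 |\widehat{\nu[\chi_l]}(\xi)|\lesssim2^{-l}\sum_{z=1}^n\sum_{|m|\leq2^l}
 \min\Big\{1,\frac{\varepsilon|\xi_{z,m}|}N\Big\}\left|\int_{y_z+J}e(-\xi_{z,m}\cdot\Pi(y))\,dy\right|.
\end{equation}
By \eqref{eq:vdc}, each summand is $\lesssim\min\{|\xi_{z,m}|^{-1/2},(\varepsilon/N)^{1/2}\}$. If $|\xi|\geq6\cdot2^lN$, then $|\xi_{z,m}|\geq|\xi|/2$. If $|\xi|<6\cdot2^lN$, we use that for fixed $z$ the points $\xi_{z,m}$ are collinear and $N$-separated. The sum over $m$ is then $\lesssim2^{l/2}N^{-1/2}\lesssim2^l|\xi|^{-1/2}$. In both cases,
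\begin{equation}\label{eq:move2}
 |\xi|^{1/2}|\widehat{\nu[\chi_l]}(\xi)|\lesssim n\min\{1,\varepsilon|\xi|/N\}^{1/2}.
\end{equation}

If $|\xi|\geq Cn^22^lN$ with $C$ large, the factor $n$ can be removed. By $(*)$, on all but two cells we have $|\xi_{z,m}\cdot\Pi'|\gtrsim n^{-2}|\xi|$ for every $|m|\leq2^l$. So \eqref{eq:vdc} and \eqref{eq:expand} give
\begin{equation}\label{eq:move3}
 |\xi|^{1/2}|\widehat{\nu[\chi_l]}(\xi)|\lesssim1+n^3|\xi|^{-1/2}\lesssim1.
\end{equation}

Put $x:=2^j/N$, and apply \eqref{eq:interp} and \eqref{eq:move1} to each $\nu[\chi_l]$. We use \eqref{eq:move3} when $2^l\leq cx/n^2$ for a small constant $c$, and \eqref{eq:move2} otherwise. Summing in $l$ yields
$$
 \mathcal N_j(\nu[\chi])\lesssim_p1+\min\{1,n^2/x\}^{1-\theta}\,n^\theta\min\{1,2^{-n}x\}^{\theta/2}.
$$
The last term is at most $n^22^{-n(1-\theta)/2}$ if $x\geq2^{n/2}$, and at most $n2^{-n\theta/4}$ otherwise. Both quantities are bounded in $n$.
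\end{proof}

\subsection{Concentration of the projection}

Suppose that $v=0$ on $I_i$. After any finite sequence of moves in $I_i$, we have $v(y_z+u)=w(u)\omega_z$, with one step function $w$ for all cells. The first coordinate of $\omega_z$ is $1$. Hence the part of $\mu^v$ that comes from the $z$th cell projects to the density $V(\cdot-y_z)$, where
$$
 V(x):=\#\{u\in[0,n^{-2}):u+w(u)=x\}.
$$
Finite sets are ignored below.

\begin{lem}\label{lem:concentrate}
Let $B\subseteq[0,n^{-2})$ be a finite union of intervals with $|B|>0$. Starting from $w=0$, finitely many moves in $I_i$ produce a function $V$ with
$$
 \frac{|B|}{2n}\leq|\{x\in B:V(x)=n\}|\leq\frac{|B|}n.
$$
The frequency of each move may be chosen arbitrarily large once the earlier moves are fixed.
\end{lem}

\begin{proof}
We maintain $0\leq V\leq n$ and $\int_BV=|B|$, and proceed in rounds. In a round, split $B':=\{x\in B:0<V(x)<n\}$ into finitely many intervals $I$ with two properties: $V$ is constant on $I$, and $I=J_I+w_I$ for an interval $J_I$ on which $w$ has the constant value $w_I$. The $J_I$ are disjoint, since their images are. For each $I$ in turn, make a move on the middle half $J$ of $J_I$.

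This move adds to $V$ the function
$$
 h:=\one_{Y+\varepsilon/N}-\one_Y,\qquad Y:=w_I+\{u\in J:\chi(N(1+u)^2)=1\}.
$$
For large $N$, $h$ is supported in $I$, and $Y$ has $\simeq N|I|$ components. The interior components and the gaps all have length at least $1/(8N)>\varepsilon/N$. Hence $\int h^2\gtrsim\varepsilon|I|$. As $|h|\leq1$ and $\int h=0$, the two properties of $V$ are preserved. As $V$ was constant on $I$, the integral $\int_BV^2$ increases by $\int h^2$.

A round therefore increases $\int_BV^2$ by $\gtrsim\varepsilon|B'|$. Since $\int_BV^2\leq n|B|$, after finitely many rounds $|B'|\leq|B|/(2n)$. Then $\int_{B'}V\leq|B|/2$, and the conclusion follows from $\int_BV=|B|$.
\end{proof}

\subsection{The limiting measure}

\noindent\textbf{Step 1: Construction of $v$.}
Choose disjoint closed intervals $U_1,U_2,\ldots\subset(1,2)$. Choose large integers $L_l$ with $c(U_l,1/16)^2L_l\geq l$, where $c$ is the constant of Lemma~\ref{lem:shift} in dimension one. We start from $v_0=0$ and treat the $U_l$ in order.

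For $U_l$, let $n=2^{L_l}$ and go through the intervals $I_i\subseteq U_l$ from left to right. On $I_i$, apply Lemma~\ref{lem:concentrate} with
$$
 B=B_i:=[0,n^{-2})\setminus\bigcup_{i'<i}A'_{i'},\qquad\text{and then set}\qquad A_i':=\{x\in B_i:V(x)=n\}.
$$
There are at most $n$ such intervals, so $|B_i|\geq(1-1/n)^nn^{-2}\geq n^{-2}/4$. Thus the $A_i'$ are disjoint finite unions of intervals with $|A_i'|\geq n^{-2}/(8n)$.

All the moves together give a sequence of step functions $v_0,v_1,v_2,\ldots$. Just before the move from $v_s$ to $v_{s+1}$, choose a positive integer $j_s\geq j(v_s)$, larger than all earlier ones, with $2^{j_s}\geq S_s+n$. Here $S_s$ is the number of steps of $v_s$, and $n$ is the parameter of the coming move. Then take its frequency $N\geq n^6$ so large that $\|v_{s+1}-v_s\|_\infty\leq4^{-j_s}$. The $v_s$ converge uniformly to a map $v$, and we let $\mu:=\mu^v$.

\smallskip
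\noindent\textbf{Step 2: Proof of (i) and (ii).}
The finitely many $j<j_0$ affect only the constants, so let $j_s\leq j<j_{s+1}$. Then $\|v-v_{s+1}\|_\infty\leq4^{-j}$. Write
$$
 \mu=\mu^{v_s}+(\mu^{v_{s+1}}-\mu^{v_s})+(\mu^v-\mu^{v_{s+1}}).
$$
The first two terms have $\mathcal N_j\lesssim_p1$, by \eqref{eq:eventual} and Lemma~\ref{lem:move}. So does the third, because $\|\Delta_j(\mu^v-\mu^{v_{s+1}})\|_{L^1}\lesssim2^j4^{-j}$. This proves (ii).

The support of $\mu^{v_{s+1}}$ is contained in the $S_s$ closed arcs that support $\mu^{v_s}$, together with one further arc for each of the $n$ cells. These arcs have total length $O(1)$, so $O(2^j+S_s+n)=O(2^j)$ discs of radius $2^{-j}$ cover them. Since $\supp\mu$ lies within $4^{-j}$ of these arcs, (i) follows.

\smallskip
\noindent\textbf{Step 3: Proof of (iii).}
Let $\nu$ be the projection of $\mu$ to the first axis. Fix $l$, and let $L=L_l$ and $n=2^L$. The map $v$ is not altered on $U_l$ after the moves there are finished. Hence $\nu\geq K\,dy$ for a function $K\geq0$ that equals $n$ on $I_i\cap(A_i'+n^{-2}\Z)$ for every $I_i\subseteq U_l$. Obtain $A_i$ from $n^2A_i'+\Z$ by deleting the points within $\delta$ of its boundary. For small $\delta$, the hypotheses of Lemma~\ref{lem:shift} hold with $d=1$ and $c_0=1/16$. So there are a set $E\subset\R$ and a level $\lambda>0$ with
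$$
 \lambda\,\Big|\Big\{\max_{L/2\leq k\leq L-2}\one_E*\nu_k>\lambda\Big\}\Big|\geq l\,|E|.
$$
Here the range of $k$ is the one used in the proof of that lemma.

We pass to the plane with a long cylinder, as in \cite{Zhou}. Let $F:=\one_{E\times[-2R,2R]}$. For large $R$, we have $F*\mu_k(x_1,x_2)=\one_E*\nu_k(x_1)$ whenever $|x_2|\leq R$ and $k\leq L$. Therefore
$$
 \lambda\,|\{M_\mu F>\lambda\}|\geq2Rl\,|E|=\frac l2\|F\|_{L^1(\R^2)}.
$$
Letting $l\to\infty$ gives (iii). \qed

\begin{rem}
The sum over $l$ in Lemma~\ref{lem:move} needs $\theta<1$. We do not know whether Theorem~\ref{thm:curve} remains true when $p=2$ is included, that is, with the exact decay $|\xi|^{-1/2}$. The theorem does not decide the weak type $(1,1)$ problem for the circle. It does show that a positive solution cannot rest only on properties (i) and (ii).
\end{rem}

\end{document}
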